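# Polynomial Estimators for Frequency Moments over Adversarial Sliding Windows

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a one-pass algorithm that estimates the $p$th frequency moment $F_p$ of every window of an insertion-only stream, at all times, to within a factor $1\pm\epsilon$. It remains correct when each record is chosen by an adversary who has seen all earlier estimates. Let $n$ be the size of the domain and $m$ the length of the stream. For every fixed real $p\ge 1$, with $\epsilon\ge n^{-1/p}$ if $p>2$, the space in bits is

$$O\big(n^{\max(0,\,1-2/p)}\,\epsilon^{-2}\log^{O(1)}(nm/\epsilon)\big).$$

For $p>1$ this matches, up to logarithmic factors, the lower bound for a single query on a non-adaptive stream. Woodruff and Zhou [20] obtained such a bound for adaptive streams, and separately for sliding windows, when $p\le2$ or $p$ is an integer. We settle both problems for all remaining $p$, and show that the two requirements can be met together. The method is to apply Ganguly's Taylor polynomial estimator [8] to the *increments* of $F_p$, using counters whose past values can be estimated without bias.

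## 1 Introduction

Systems that monitor network traffic or transactions usually need statistics of recent data only. Their reports also affect the data that arrives next. The classical streaming model of Alon, Matias and Szegedy [1] captures neither feature. The first is addressed by the sliding window model of Datar, Gionis, Indyk and Motwani [6], and the second by the adversarially robust model of Ben-Eliezer, Jayaram, Woodruff and Yogev [2]. The latter is surveyed in [21].

A stream is a sequence of at most $m$ records, each an item of $[n]$. Let $f(s,t]$ be the frequency vector of records $s+1,\dots,t$, taken to be zero if $s\ge t$. Let $F_p(s,t]=\sum_i f_i(s,t]^p$. We consider the following problem. After record $t$, the state of the algorithm must determine an estimate of $F_p(s,t]$ for every $s<t$. A computationally unbounded adversary reads all these estimates and then chooses record $t+1$. The algorithm succeeds if every estimate at every time is within a factor $1\pm\epsilon$. Taking $s=0$ gives the robust problem, and taking $s=t-W$ gives the problem for windows of length $W$. The random bits of the algorithm are private, and those that it stores count towards its space.

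| Algorithm | Range of $p$ | Adaptive stream | Windows | Space $\tilde O(\cdot)$ |
|---|---|---|---|---|
| Ganguly [8, 9] | $p>2$ | no | no | $N\epsilon^{-2}$ |
| BO [3]$^a$ | $p\ge1$ | no | yes | $N\epsilon^{-2-p}$ |
| BWZ [4] | $p\ge 1$ | no | yes | $N\epsilon^{-O(1)}$ |
| BJWY [2] | $p>0$ | yes | no | $N\epsilon^{-3}$ |
| HKMMS [12] | $p>0$ | yes | no | $N\epsilon^{-5/2}$ |
| WZ [20] | $p\le2$ or integer | yes | no | $N\epsilon^{-2}$ |
| WZ [20] | $p\le2$ or integer | no | yes | $N\epsilon^{-2}$ |
| FSW [7] | $1<p\le2$ | no | yes | $\epsilon^{-2}$ |
| this paper | all real $p\ge1$ | yes | yes | $N\epsilon^{-2}$ |

Here $N=n^{\max(0,1-2/p)}$, and $\tilde O$ hides factors polynomial in $\log(nm/\epsilon)$.

$^a$ With the dependence on $\epsilon$ as reported in [20].

Figure 1: Algorithms for estimating $F_p$ on insertion-only streams.

The ordinary problem needs $\Omega(n^{1-2/p}\epsilon^{-2})$ bits for $p>2$ and $\epsilon=\Omega(n^{-1/p})$ [19]. It needs $\Omega(\epsilon^{-2})$ bits for $1<p\le2$ and $\epsilon=\Omega(n^{-1/2})$ [17]. Figure 1 lists the upper bounds. The smooth histograms of Braverman and Ostrovsky [3] handle windows at the cost of a factor polynomial in $1/\epsilon$, as does the algorithm for symmetric norms in [4]. Sketch switching [2] gives robustness at the cost of a factor $\epsilon^{-1}$. Hassidim et al. [12] reduced this factor to $\epsilon^{-1/2}$ using differential privacy.

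Woodruff and Zhou [20] asked whether any such polynomial loss is necessary in either model. They introduced *difference estimators* and showed that it is not, provided $p\le 2$ or $p$ is an integer. For $p>2$ their estimator rests on the binomial expansion of $(u+v)^p$, which is finite only for integer $p$. Feng, Swartworth and Woodruff [7] later sharpened the window bound for $1<p\le2$. Recent robust algorithms for streams with deletions [10] treat $p\le2$ in $\mathrm{poly}(\epsilon^{-1},\log n)$ space. They need deletions to be presented explicitly, and a window does not present its expired records.

In this paper we show that no polynomial loss is necessary for any real $p\ge1$, even when both requirements are imposed at once (Theorem 9). For non-integer $p>2$, this improves the robust bound from $\epsilon^{-5/2}$ to $\epsilon^{-2}$, and gives the first window algorithm with the optimal dependence on $\epsilon$. For the combined problem, the best earlier method we know is to run robust algorithms inside a smooth histogram, which loses a polynomial in $1/\epsilon$. There the result is new for every $p>1$, including $p=2$. A similar bound follows for entropy (Corollary 10).

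*Remark 1.* We have not optimized the logarithmic factors. Where [7, 20] apply, theirs are smaller. Our time per record is polynomial, not polylogarithmic, and we do not treat $p<1$.

*Overview.* Suppose that $F_p\le F$ and that a stretch of the stream raises $F_p$ by at most $\gamma F$. We estimate this increment to within $\delta F$, for every starting point of the window, in space $\tilde O(N\gamma/\delta^2)$. There are three ingredients.

1. *A polynomial estimator for increments.* We split $x^p$ into smooth pieces, one for each power of two, and estimate each piece on a subsample, following Indyk and Woodruff [13]. Substituting noisy counts into a piece would create a bias that does not average out over the items. Ganguly [8] removes such a bias by taking a Taylor polynomial around a rough estimate and evaluating each monomial on independent unbiased estimates. (See [18] for a later use of this idea in sampling.) We evaluate such an estimator at both ends of the stretch with the same randomness. The variance of the difference is then proportional to $\gamma$.

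2. *Unbiased counter histories.* The Taylor estimator needs unbiased counts for a window that is named only later. Storing approximate histories of counters is the idea of persistent sketches [16]. We store the history of each COUNTSKETCH [5] counter at a random set of resolutions, in the manner of multilevel debiasing [15]. A Rademacher–Menshov argument shows that this costs only logarithmic factors.

3. *A schedule.* Robustness comes from the dyadic schedule of [20], together with sketch switching [2]. For $p>2$, a stretch with a small increment of $F_p$ can still carry too much $F_2$ noise for its sketch. We therefore cut the stream according to $F_p$ and $F_2$ jointly.

## 2 Taylor polynomial estimator

Let $L=\lceil\log_2(4nm/\epsilon)\rceil$. The letter $C$ and the $O(\cdot)$ notation stand for constants that depend only on an upper bound for $p$. Put

$$\tau=2^{-c_0L},\qquad \omega=8\sqrt{\ln(1/\tau)}=O(\sqrt L),\qquad I=[1/2,3],$$

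where $c_0$ is a sufficiently large constant. For a scale $F$ with $1\le F\le2^{O(L)}$, let $\Lambda$ be the set of powers of two in $[1/2,\,2F^{1/p}]$. We call its $O(L)$ members *levels*.

**Taylor polynomial.** Define

$$\chi(z)=\frac1{\sqrt\pi}\int_{-\infty}^0e^{-(y+\omega(z-1))^2}dy,\qquad \psi(z)=z^p\big(\chi(z)-\chi(z/2)\big).$$

The function $\chi$ is a smooth step at $1$, so $\psi$ is a smooth version of $z^p$ restricted to $[1,2]$. Let $P$ be the Taylor polynomial of $\psi$ at $2$ of degree $k$, with its coefficients rounded to $O(L)$ bits. Write $a_j=P^{(j)}/j!$. Let $\bar a_j$ equal $a_j$ on $I$ and $0$ elsewhere, and let $\bar P=\bar a_0$.

**Lemma 1** *For a suitable $k=O(L)$, the following hold.*

*(a) For every $j$, we have $|a_j|\le C\omega^j$ on $I$, and $|a_j|\le C\tau\omega^j$ on $[1/2,3/4]\cup[5/2,3]$.*

*(b) For every integer $x$ with $0\le x\le F^{1/p}$,*
$$\Big|\sum_{\lambda\in\Lambda}\lambda^p\bar P(x/\lambda)-x^p\Big|\le CL\tau F .$$

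The proof is in Appendix A.

**Averaged Taylor polynomial estimator.** We use the estimator of [8], averaged over all subsets of its $k$ inputs:

$$\vartheta(y_1,\dots,y_k)=\sum_{j=0}^k a_j(2)\binom kj^{-1}\sum_{S\subseteq[k],\,|S|=j}\ \prod_{l\in S}(y_l-2).$$

It can be evaluated with $O(k^2)$ arithmetic operations, by the recurrence for elementary symmetric polynomials. For every $z$,

$$\vartheta(z+\zeta_1,\dots,z+\zeta_k)=\sum_{j=0}^k a_j(z)\binom kj^{-1}\sum_{|S|=j}\ \prod_{l\in S}\zeta_l .\tag{1}$$

To see this, note that the left side is symmetric and affine in each $\zeta_l$. It is therefore a linear combination of the elementary symmetric polynomials. Setting all $\zeta_l=\zeta$ gives $P(z+\zeta)$, which identifies the coefficients.

Call a random vector $Z\in\mathbb R^n$ a *$\sigma$-noise* if $\mathbb E[Z]=0$ and $\mathbb E[\langle a,Z\rangle^2]\le\sigma^2\|a\|_2^2$ for all $a\in\mathbb R^n$. The sum of a $\sigma$-noise and a $\sigma'$-noise is a $(\sigma+\sigma')$-noise.

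**Lemma 2** *The coordinatewise product of a $\sigma$-noise $Z$ and an independent $\sigma'$-noise $Z'$ is a $\sigma\sigma'$-noise.*

**Proof** The mean is zero. Conditioning on $Z$ gives
$$\mathbb E\Big[\Big(\sum_ia_iZ_iZ_i'\Big)^2\Big]\le\sigma'^2\sum_ia_i^2\,\mathbb E[Z_i^2]\le\sigma^2\sigma'^2\|a\|_2^2 .\qquad∎$$

Call a set $H$ *admissible* for a vector $x$ if $\{i:x_i\in[3/4,5/2]\}\subseteq H\subseteq\{i:x_i\in I\}$. The *root mean square* of a random variable $Y$ is $\mathbb E[Y^2]^{1/2}$. It satisfies the triangle inequality.

**Lemma 3** *Let $u,x\in\mathbb R^n$ with $0\le u\le x$ coordinatewise, and let $\Delta=\|x\|_p^p-\|u\|_p^p$.*

*(a) $\sum_i(\bar P(x_i)-\bar P(u_i))^2\le C\omega^2\Delta+Cn\tau^2$.*

*(b) Let $H$ be admissible for $x$ and $H'$ admissible for $u$. Let $(Z_l,Z_l')$, $l\in[k]$, be independent pairs. Suppose that $Z_l$ and $Z_l'$ are $\sigma$-noises, that $Z_l-Z_l'$ is a $\sqrt\gamma\,\sigma$-noise, and that $\sigma\le1/(2\omega)$. Put*
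$$D=\sum_{i\in H}\vartheta(x_i+Z_{1i},\dots,x_i+Z_{ki})-\sum_{i\in H'}\vartheta(u_i+Z'_{1i},\dots,u_i+Z'_{ki}).$$
*Then $D-\sum_i(\bar P(x_i)-\bar P(u_i))$ has root mean square at most*
$$C\omega^2\sigma\sqrt{\Delta+\gamma\|x\|_p^p}+Cn\tau .$$

**Proof** Let $d_i=\min(1,x_i-u_i)$ if $x_i$ or $u_i$ lies in $I$, and let $d_i=0$ otherwise. In the first case $x_i\ge1/2$, so
$$x_i^p-u_i^p\ge x_i^{p-1}(x_i-u_i)\ge2^{1-p}d_i .$$
Hence $\sum_id_i^2\le C\Delta$.

Since $a_j'=(j+1)a_{j+1}$, Lemma 1(a) gives
$$|\bar a_j(x_i)-\bar a_j(u_i)|\le C(j+1)\omega^{j+1}d_i+C\tau\omega^j .\tag{2}$$
Here, if exactly one of the two points lies in $I$, we compare it with the endpoint of $I$ that lies between them. Taking $j=0$ proves (a).

For (b), define vectors $\alpha_j,\alpha_j'$ by $\alpha_{ji}=\mathbf 1_{i\in H}\,a_j(x_i)$ and $\alpha'_{ji}=\mathbf 1_{i\in H'}\,a_j(u_i)$. By admissibility and Lemma 1(a), these entries differ from $\bar a_j(x_i)$ and $\bar a_j(u_i)$ by at most $C\tau\omega^j$. Using (2) and $|H|\le2^p\|x\|_p^p$, we get
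$$\|\alpha_j-\alpha_j'\|_2\le C\omega^j\big((j+1)\omega\sqrt\Delta+\tau\sqrt n\big),\qquad\|\alpha_j\|_2\le C\omega^j\|x\|_p^{p/2}.$$

Let $Z_S$ be the coordinatewise product of the $Z_l$ with $l\in S$, and define $Z'_S$ likewise. By (1), $D$ is the sum over $j$ of the average, over sets $S$ of size $j$, of
$$\langle\alpha_j-\alpha_j',Z_S'\rangle+\langle\alpha_j,Z_S-Z_S'\rangle .$$
The term $j=0$ is within $Cn\tau$ of $\sum_i(\bar P(x_i)-\bar P(u_i))$.

Let $j\ge1$. By Lemma 2, $Z_S'$ is a $\sigma^j$-noise. Replacing one factor at a time writes $Z_S-Z_S'$ as a sum of $j$ products, each of which is a $\sqrt\gamma\,\sigma^j$-noise. So the $j$th term has root mean square at most
$$C(\sigma\omega)^j\Big((j+1)\omega\sqrt\Delta+\tau\sqrt n+j\sqrt{\gamma\|x\|_p^p}\Big).$$
Summing over $j\ge 1$, with $\sigma\omega\le1/2$, proves (b). ∎

## 3 Algorithm

Let $A$ be the least power of two for which $\theta=4/A$ is at most $2^{-2p-1}\epsilon/10$. Let $\delta=\theta/(2\log_2A)$. The algorithm is built from three structures, $\mathsf{Table}$, $\mathsf{Inc}$ and $\mathsf{Track}$. Each structure measures time from the moment it is started. Different structures use independent random bits.

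**The structure $\mathsf{Table}(B,h)$.** It has a pairwise independent hash function $g:[n]\to[B]$, four-wise independent signs $\xi_i$, and counters
$$T_b(t)=\sum_{i:\,g(i)=b}\xi_i\,f_i(0,t].$$
Let $J\ge0$ be the least integer with $h2^{-J}\le1$. For $0\le j\le J$, a *lazy copy* $T_b^j$ starts at $0$. It is reset to $T_b$ whenever the two differ by $h2^{-j}$ or more.

For $1\le j\le J$, let $\beta_{bj}$ be pairwise independent bits with mean $4^{-j}$, independent of $g$ and $\xi$. The table keeps a *log* of the time and new value of every reset of $T_b^0$. If $\beta_{bj}=1$, it also logs the resets of $T_b^{j-1}$ and $T_b^j$. For any past time $s$, the log determines
$$\hat T_b(s)=T_b^0(s)+\sum_{j=1}^J4^j\beta_{bj}\big(T_b^j(s)-T_b^{j-1}(s)\big).$$

Suppose the counters at a time $t>s$ are available. The *reading* of $(s,t]$ with *guess* $y\in\mathbb R^n$ is the vector with coordinates
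$$y_i+\xi_i\Big(T_{g(i)}(t)-\hat T_{g(i)}(s)-\sum_{i':\,g(i')=g(i)}\xi_{i'}y_{i'}\Big).$$

**The structure $\mathsf{Inc}(F,\gamma)$**, for $\delta\le\gamma\le16$. It is told when a time $t_1$ arrives, and it then saves all its counters. At a later time $t_2$ it estimates $F_p(s,t_2]-F_p(s,t_1]$ for any given $s$.

Let $c_1,c_2,c_3$ be sufficiently large constants, chosen in this order. Put $K=c_3L^4\gamma/\delta^2$. For each level $\lambda$, let $\rho_\lambda$ be the least power of two that is at least $\min(1,K\lambda^p/F)$, and put

$$M_\lambda=\frac{\rho_\lambda F}{\lambda^p}\le2K,\qquad\sigma_\lambda^2=\frac{M_\lambda}{c_1KL},\qquad B=c_2KNL^2,\qquad h_\lambda=\frac{\sigma_\lambda\lambda}{c_2\sqrt L}.$$

Round $B$ up and $h_\lambda$ down to powers of two. Level $\lambda$ samples the items pairwise independently with probability $\rho_\lambda$. It feeds the records of the sampled items to $k$ *main* tables and $O(L)$ *pilot* tables, all of type $\mathsf{Table}(B,h_\lambda)$.

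The *pilot* of an interval is the coordinatewise median of its readings with guess $0$ from the pilot tables, with entries below $\lambda/24$ replaced by $0$. To answer a query $s<t_2$, each level computes the following.

- The pilot $\tilde u$ of $(s,t_1]$ and the pilot $\tilde v$ of $(\max(s,t_1),t_2]$. If $s\ge t_1$, then $\tilde u=0$.
- The sets $H=\{i:(\tilde u_i+\tilde v_i)/\lambda\in[5/8,11/4]\}$ and $H'=\{i:\tilde u_i/\lambda\in[5/8,11/4]\}$.
- From the $l$th main table, the reading $X_l$ of $(s,t_2]$ with guess $\tilde u+\tilde v$. If $s<t_1$, also the reading $U_l$ of $(s,t_1]$ with guess $\tilde u$.

The estimate is

$$\Theta(s)=\sum_{\lambda\in\Lambda}\frac{\lambda^p}{\rho_\lambda}\Big(\sum_{i\in H}\vartheta\Big(\frac{X_{1i}}\lambda,\dots,\frac{X_{ki}}\lambda\Big)-\sum_{i\in H'}\vartheta\Big(\frac{U_{1i}}\lambda,\dots,\frac{U_{ki}}\lambda\Big)\Big).$$

If the logs ever exceed a budget of $O(KNL^8)$ entries in total, this procedure stops and answers $0$. The structure runs $O(L)$ independent copies of the procedure and returns the median answer. For $s\ge t_2$ it returns $0$.

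**The structure $\mathsf{Track}(F)$**, for $F\ge((p+2)/\theta)^p$. Define the potential

$$\Phi(t)=\frac{F_p(0,t]}F+\mathbf 1_{p>2}\,\frac{F_2(0,t]}{NF^{2/p}} .$$

The structure divides its stream into at most $A$ *phases*. Each phase has a *detector*, whose time $t_1$ is the start of the phase. The detector consists of an $\mathsf{Inc}(F,4\theta)$ and, if $p>2$, an $\mathsf{Inc}(NF^{2/p},4\theta)$ built for the exponent $2$. After each record of the phase, the detector estimates $\Phi(t)-\Phi(t_1)$ by the query $s=0$. The phase ends as soon as this estimate is at least $2\theta$.

A *group* is a block of $2^j$ consecutive phases that ends at a multiple of $2^j$. Each group has its own $\mathsf{Inc}(F,4\theta2^j)$, for which $t_1$ and $t_2$ are the start and the end of the group. It is not consulted before $t_2$, and it receives no records after $t_2$. All detectors and group structures run from time $0$.

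To estimate $F_p(s,t]$, split the completed phases into at most $\log_2A$ groups, and add the answers of these groups to the query $s$.

**The full algorithm.** Let $R_0$ be the least power of two that is at least $((p+2)/\theta)^p$. We keep the last $R_0$ records in a buffer.

For each $R=R_0,2R_0,4R_0,\dots$, up to the first value that exceeds $m^p$, we divide the stream into *$R$-segments*. A new $\mathsf{Track}(2^{2p+1}R)$ is started at the beginning of each segment. The segment ends when this structure estimates the segment's $F_p$ to be at least $2R$. The structure is discarded at the end of the following segment. So at most two structures are live for each $R$.

A window $(s,t]$ with $t-s\le R_0$ is answered exactly from the buffer. For a longer window, take the least $R$ whose older live structure was started at a time at most $s$, and ask that structure.

**Analysis**

By convexity, for all $s\ge0$, $t_1\le t_2$ and $i$,

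$$0\le f_i(s,t_2]^p-f_i(s,t_1]^p\le f_i(0,t_2]^p-f_i(0,t_1]^p .\tag{3}$$

For a nonnegative vector $y$, let $Q_\lambda(y)=\sum_i\min(y_i^2,\lambda y_i)$. This quantity is monotone in $y$. Lemmas 4–7 concern a fixed stream.

**Lemma 4** *Consider a $\mathsf{Table}(B,h)$ with $0<h\le\lambda\le2^{O(L)}$.*

*(a) The reading of $(s,t]$ with guess $y$ equals*
$$f(s,t]+Z\big(f(s,t]-y\big)+W_s .$$
*Here $Z$ is a random linear map, and $Z(r)$ is a $\sqrt{2/B}\,\|r\|_2$-noise for each fixed $r$. The vector $W_s$ is an $O(h\sqrt L)$-noise that does not depend on $t$ or $y$.*

*(b) The expected number of log entries at time $t$ is $O\big(L^3Q_\lambda(f(0,t])/h^2\big)$.*

**Proof** (a) The identity holds with
$$Z(r)_i=\xi_i\sum_{i'\ne i,\ g(i')=g(i)}\xi_{i'}r_{i'},\qquad (W_s)_i=-\xi_ie_{g(i)},\qquad e_b=\hat T_b(s)-T_b(s).$$
The vector $Z(r)$ has mean zero, and four-wise independence gives
$$\mathbb E[\langle a,Z(r)\rangle^2]=\frac1B\sum_{i<i'}(a_ir_{i'}+a_{i'}r_i)^2\le\frac2B\|a\|_2^2\|r\|_2^2 .$$

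We always have $|T_b-T_b^j|<h2^{-j}$. The counters are integers, so $T_b^J=T_b$. Therefore
$$e_b=\sum_{j=1}^J(4^j\beta_{bj}-1)\big(T_b^j(s)-T_b^{j-1}(s)\big).$$
Given $g$ and $\xi$, the $e_b$ have mean zero and are uncorrelated. Each has variance at most $\sum_j4^j(3h2^{-j})^2=9Jh^2$. Hence
$$\mathbb E[\langle a,W_s\rangle^2]\le9Jh^2\,\mathbb E\Big[\sum_b\Big(\sum_{g(i)=b}a_i\xi_i\Big)^2\Big]=9Jh^2\|a\|_2^2,$$
and $J=O(L)$.

(b) Call $i$ heavy if $f_i(0,t]>\lambda$, and light otherwise. Let $f^{\rm H}$ and $f^{\rm L}$ be the corresponding parts of $f(0,t]$. Then $Q_\lambda(f(0,t])=\lambda\|f^{\rm H}\|_1+\|f^{\rm L}\|_2^2$.

Let $V_b$ be the largest sum of squared increments of the light part of $T_b$ over a family of disjoint subintervals of $(0,t]$. Every such subinterval is a disjoint union of at most $2L$ dyadic intervals. By Cauchy–Schwarz, $V_b$ is at most $2L$ times the sum of the squared light increments over all dyadic subintervals of $(0,t]$.

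For one dyadic interval, the expected sum of these squares over $b$ is the $F_2$ of its light records. Frequencies are nonnegative, so the dyadic intervals of any one length contribute at most $\|f^{\rm L}\|_2^2$ together. There are at most $L$ lengths. Thus
$$\mathbb E\Big[\sum_bV_b\Big]\le2L^2\|f^{\rm L}\|_2^2 .$$

Put $h'=h2^{-j}\le\lambda$. In the interval leading up to each reset of $T_b^j$, the heavy part or the light part of $T_b$ changes by at least $h'/2$. These intervals are disjoint. So the expected number of resets at resolution $j$, over all $b$, is at most
$$\frac{2\|f^{\rm H}\|_1}{h'}+\frac{8L^2\|f^{\rm L}\|_2^2}{h'^2}\le\frac{8L^2\,4^j\,Q_\lambda(f(0,t])}{h^2}.$$
Each copy $T_b^j$ is logged with probability at most $2\cdot4^{-j}$, independently of its resets. Summing over $j$ proves (b). ∎

We analyze $\mathsf{Inc}(F,\gamma)$ under the hypotheses

$$F_p(0,t_2]\le F,\qquad F_p(0,t_2]-F_p(0,t_1]\le\gamma F,\qquad F_2(t_1,t_2]\le\gamma NF^{2/p}\ \text{ if }p>2 .\tag{4}$$

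Fix a query $s<t_2$ and one copy of the procedure, and ignore the budget for now. Let $x=f(s,t_2]$, $u=f(s,t_1]$ and $v=x-u$. A superscript $\lambda$ means that the items not sampled at level $\lambda$ are set to zero. Let $\mathcal G$ be the event that, at every level,

1. $Q_\lambda(f^\lambda(0,t_2])\le CLNM_\lambda\lambda^2$,
2. $Q_\lambda(v^\lambda)\le CL\gamma NM_\lambda\lambda^2$,
3. $\|x^\lambda\|_p^p\le CLM_\lambda\lambda^p$,
4. $\|x^\lambda\|_p^p-\|u^\lambda\|_p^p\le CL\gamma M_\lambda\lambda^p$.

**Lemma 5** *Under (4), $\Pr[\mathcal G]\ge0.99$.*

**Proof** We first show that
$$Q_\lambda(f(0,t_2])\le CN\lambda^{2-p}F\qquad\text{and}\qquad Q_\lambda(v)\le C\gamma N\lambda^{2-p}F .$$
If $p\le2$, then $\min(y^2,\lambda y)\le\lambda^{2-p}y^p$ for all $y\ge0$, and $\|v\|_p^p\le\gamma F$ by (3) and (4). If $p>2$, then $Q_\lambda(y)\le\|y\|_2^2$. Hölder's inequality gives $F_2(0,t_2]\le NF^{2/p}$, and (4) gives $\|v\|_2^2\le\gamma NF^{2/p}$. Finally $F^{2/p}\le2^{p-2}\lambda^{2-p}F$, because $\lambda\le2F^{1/p}$. This proves both bounds.

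We also have $\|x\|_p^p\le F$, and $\|x\|_p^p-\|u\|_p^p\le\gamma F$ by (3). Each of the four quantities in $\mathcal G$ is a sum of nonnegative terms, one for each sampled item. Its expectation is $\rho_\lambda$ times its value without sampling, and $\rho_\lambda F=M_\lambda\lambda^p$. Now apply Markov's inequality to these $O(L)$ quantities. ∎

**Lemma 6** *Fix samples that satisfy $\mathcal G$. With probability at least $0.99$ over the pilot tables, the following hold at every level. The set $H$ is admissible for $x^\lambda/\lambda$, and $H'$ is admissible for $u^\lambda/\lambda$. Over the randomness of the main tables, $Z_l=(X_l-x^\lambda)/\lambda$ is a $\sigma_\lambda$-noise. If $s<t_1$, then $Z_l'=(U_l-u^\lambda)/\lambda$ is a $\sigma_\lambda$-noise and $Z_l-Z_l'$ is a $\sqrt\gamma\,\sigma_\lambda$-noise.*

**Proof** Let $r$ be $u^\lambda$ or $v^\lambda$, and let $\tilde r$ be its pilot. By $\mathcal G$ and the choice of $B$,
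$$\frac{Q_\lambda(r)}B\le C\frac{c_1}{c_2}\sigma_\lambda^2\lambda^2,\qquad\frac{Q_\lambda(v^\lambda)}B\le C\frac{c_1}{c_2}\gamma\,\sigma_\lambda^2\lambda^2 .\tag{5}$$

Consider one pilot table and one item $i$. At most $Q_\lambda(r)/\lambda^2$ entries of $r$ exceed $\lambda$. By (5), $i$ collides with another such item with probability at most $\sigma_\lambda^2$. By Lemma 4(a) and (5), the error due to the remaining entries and to $W$ has mean square at most $\sigma_\lambda^2\lambda^2$.

Since $\sigma_\lambda^2\le2/(c_1L)$, Chebyshev's inequality shows that the reading is within $\lambda/48$ of $r_i$ with probability at least $3/4$. By Chernoff's bound, with probability $0.99$ all the medians at all the levels are this accurate. Assume that they are.

If $r_i<\lambda/48$, the pilot entry is $0$. In every case its error is at most $\lambda/16$. Hence
$$|\tilde r_i-r_i|\le\min(3r_i,\lambda/16),\qquad\text{and so}\qquad\|r-\tilde r\|_2^2\le9\,Q_\lambda(r).$$
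In particular, $\tilde u$ and $\tilde u+\tilde v$ are within $\lambda/8$ of $u^\lambda$ and $x^\lambda$ in every coordinate. This gives admissibility.

The main tables are independent of the guesses. By Lemma 4(a),
$$\lambda Z_l=Z(u^\lambda-\tilde u)+Z(v^\lambda-\tilde v)+W_s,\qquad\lambda Z_l'=Z(u^\lambda-\tilde u)+W_s ,$$
where the second identity applies when $s<t_1$. The difference of the two is $Z(v^\lambda-\tilde v)$. The noise bounds now follow from Lemma 4(a), (5) and the choice of $h_\lambda$, once $c_2$ is large enough in terms of $c_1$. ∎

**Lemma 7** *The structure $\mathsf{Inc}(F,\gamma)$ always uses $O(N\gamma\delta^{-2}L^{14})$ bits. Fix a stream and times $t_1,t_2$ that satisfy (4), and let $c$ be any prescribed constant. With probability at least $1-2^{-cL}$, the answer to every query $s$ is within $\delta F$ of $F_p(s,t_2]-F_p(s,t_1]$.*

**Proof** Put $w_{\lambda i}=\lambda^p\big(\bar P(x_i/\lambda)-\bar P(u_i/\lambda)\big)$, and define
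$$\Theta_0=\sum_\lambda\sum_iw_{\lambda i},\qquad\Theta_1=\sum_\lambda\frac1{\rho_\lambda}\sum_{i\text{ sampled at }\lambda}w_{\lambda i}.$$
We pass from the true increment to $\Theta(s)$ in three steps.

*Bias.* By Lemma 1(b), $\Theta_0$ is within $O(nL\tau F)$ of $\|x\|_p^p-\|u\|_p^p$.

*Sampling error.* A level with $\rho_\lambda=1$ contributes nothing to $\Theta_1-\Theta_0$. Any other level has $\rho_\lambda\ge K\lambda^p/F$. Its contribution has mean zero. By pairwise independence and Lemma 3(a), its variance is at most
$$\frac{\lambda^{2p}}{\rho_\lambda}\Big(C\omega^2\frac{\gamma F}{\lambda^p}+Cn\tau^2\Big)=O\Big(\frac{L\gamma F^2}K+n\tau^2F^2\Big).$$

*Sketching error.* Condition on samples that satisfy $\mathcal G$ and on pilot tables as in Lemma 6. At each level, apply Lemma 3(b) to $u^\lambda/\lambda$ and $x^\lambda/\lambda$. If $s\ge t_1$, then $u=0$ and $H'$ is empty, and we apply the lemma with $Z_l'=Z_l$. The condition $\sigma_\lambda\le1/(2\omega)$ holds because $c_1$ is large.

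We have $\lambda^p/\rho_\lambda=F/M_\lambda=O(F)$. By items 3 and 4 of $\mathcal G$, the contribution of the level to $\Theta(s)-\Theta_1$ has root mean square at most
$$\frac F{M_\lambda}\Big(C\omega^2\sigma_\lambda\sqrt{CL\gamma M_\lambda}+Cn\tau\Big)=O\Big(LF\sqrt{\gamma/K}+n\tau F\Big).$$

Summed over the levels, each of the three errors has root mean square
$$O\big(L^2F\sqrt{\gamma/K}+nL\tau F\big),$$
which is at most $\delta F/30$ when $c_0$ and $c_3$ are large. So the bias is at most $\delta F/3$, and each of the other two errors exceeds $\delta F/3$ with probability at most $0.01$.

Under $\mathcal G$, Lemma 4(b) bounds the expected log of one table by $O(KNL^6)$ entries. There are $O(L^2)$ tables. So the budget, with a suitable constant, is exceeded with probability at most $0.01$.

Adding the failure probabilities, one copy answers $s$ correctly with probability at least $0.95$. Taking the median of $O(L)$ copies and a union bound over $s$ gives the stated probability.

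The space is dominated by $O(L)$ budgets of $O(KNL^8)$ entries, each entry having $O(L)$ bits. ∎

We now let the stream be adaptive.

**Lemma 8** *The structure $\mathsf{Track}(F)$ always uses $O(N\epsilon^{-2}L^{17})$ bits. Let the stream be chosen by an adversary that sees all its estimates, and let $c$ be any prescribed constant. With probability at least $1-2^{-cL}$, at every time $t$ with $F_p(0,t]\le F$, its estimate of $F_p(s,t]$ has error at most $5\theta F$ for every $s$.*

**Proof** Say that an $\mathsf{Inc}$ structure *errs* if it is consulted with times that satisfy its hypotheses (4), and some answer violates the bound of Lemma 7. We first show that this is unlikely. Fix one such structure. Fix the random bits of the adversary and of all the other structures.

Suppose it belongs to a group. It is not consulted before $t_2$. Hence the stream up to $t_2$, and the times $t_1$ and $t_2$, do not depend on its random bits. Lemma 7 applies directly.

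Suppose it belongs to a detector. Consider the modified execution in which this detector never ends its phase. That execution defines a fixed stream and a fixed $t_1$. The true execution agrees with it up to and including the record at which the detector fires, and the detector is not used afterwards. So it suffices to apply Lemma 7 to the fixed stream, with a union bound over the at most $m$ values of $t_2$.

There are $O(A)$ structures, so with the stated probability none errs. Assume this, and consider only times with $F_p(0,t]\le F$.

At these times $\Phi$ is nondecreasing and at most $2$. Every frequency is at most $F^{1/p}$, so one record raises $\Phi$ by at most $(p+2)F^{-1/p}\le\theta$. By (3), the inequality $\Phi(t_2)-\Phi(t_1)\le\gamma$ implies (4). This holds also for the structure built for the exponent $2$. Therefore a detector is accurate to within $2\delta\le\theta$ as long as $\Phi$ has risen by at most $4\theta$ in its phase.

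If such an accurate detector does not fire, the rise is below $3\theta$, and after the next record it is at most $4\theta$. By induction, the rise within a phase never exceeds $4\theta$. When the detector fires, the rise is at least $\theta$. So at most $2/\theta=A/2$ phases are completed, and every completed group satisfies (4).

Let $t'$ be the end of the last completed phase, or $0$ if there is none. The quantities estimated by the chosen groups telescope to $F_p(s,t']$. Their total error is at most $\delta F\log_2A\le\theta F$. By (3),
$$0\le F_p(s,t]-F_p(s,t']\le F_p(0,t]-F_p(0,t']\le4\theta F .$$
This gives the error bound.

For the space, the parameters $\gamma$ sum to $16$ over the groups of any one size, and to at most $32$ over the detectors. Their total is $O(L)$. Now use Lemma 7 and $\delta^{-2}=O(\epsilon^{-2}L^2)$. ∎

*Precision and randomness.* Every hash function used is pairwise or four-wise independent and has a seed of $O(L)$ bits. Real numbers such as $\lambda^p$ are computed to $O(L^2)$ bits, which changes the estimates negligibly. Pilots and readings are recomputed one coordinate at a time and are never stored as vectors. So a query takes polynomial time and needs no more space than the structures themselves.

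**Theorem 9** *Fix a real $p\ge1$. Let $0<\epsilon\le1$, with $\epsilon\ge n^{-1/p}$ if $p>2$. There is a one-pass algorithm for insertion-only streams of length at most $m$ that uses*
$$O\big(n^{\max(0,\,1-2/p)}\,\epsilon^{-2}\log^{18}(4nm/\epsilon)\big)$$
*bits and has the following guarantee. Against every adaptive adversary, with probability at least $1-1/(4nm)$, its estimate of $F_p(s,t]$ lies in $(1\pm\epsilon)F_p(s,t]$ at every time $t$ and for every $s<t$.*

**Proof** At most $O(mL)$ structures $\mathsf{Track}$ are ever started. The rest of the algorithm sees only the estimates of any one of them, so it may be regarded as part of that structure's adversary. By Lemma 8 and a union bound, all of them meet their guarantee with the stated probability. Assume that they do.

A structure for the scale $R$ has $F=2^{2p+1}R$. While its stream has $F_p\le F$, its error is at most $5\theta F\le\epsilon R/2$.

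We claim that every $R$-segment has $F_p\le2^{p+1}R$ at all times. Use induction on time, and the inequality $\|y+y'\|_p^p\le2^{p-1}(\|y\|_p^p+\|y'\|_p^p)$. A segment that has not ended has an estimate below $2R$, so its $F_p$ is below $5R/2$. After one more record its $F_p$ is at most $2^{p-1}(5R/2+1)\le2^{p+1}R$. This proves the claim.

By the same inequality, two consecutive segments together have $F_p\le2^{2p+1}R=F$. So every live structure is accurate. In particular, every completed $R$-segment has $F_p\ge R$.

Consider a window with $t-s>R_0$. No segment is completed at the largest scale, so the algorithm finds some $R$. If $R=R_0$, then $F_p(s,t]\ge t-s>R$. Otherwise the older live structure for $R/2$ was started after $s$. The window then contains a completed $(R/2)$-segment, and $F_p(s,t]\ge R/2$. In both cases the error is at most $\epsilon R/2\le\epsilon F_p(s,t]$.

There are $O(L)$ live structures, each of $O(N\epsilon^{-2}L^{17})$ bits. The buffer takes $O(\epsilon^{-p}L)$ bits, and $\epsilon^{-p}\le N\epsilon^{-2}$ in the stated range. ∎

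**Corollary 10** *In the same model, the empirical entropy of every window can be estimated at all times to within an additive $\epsilon$, with high probability, using $\epsilon^{-2}\log^{O(1)}(4nm/\epsilon)$ bits.*

The proof is in Appendix A.

## A Proofs and Notes

**Proof of Lemma 1: the coefficients.** For real $z$ we have $0\le\chi(z)\le1$. The Gaussian tail bound and the choice of $\omega$ give
$$\chi(z)\le\tau\ \text{ for }z\le7/8,\qquad1-\chi(z)\le\tau\ \text{ for }z\ge9/8 .\tag{6}$$
The function $\chi$ is entire, and $1-\chi$ is the same integral taken over $[0,\infty)$. Taking absolute values inside the integrals gives, for complex $z$,
$$|\chi(z)|\le e^{\omega^2(\operatorname{Im}z)^2}\chi(\operatorname{Re}z),\qquad|1-\chi(z)|\le e^{\omega^2(\operatorname{Im}z)^2}\big(1-\chi(\operatorname{Re}z)\big).\tag{7}$$

So $\psi$ is analytic for $\operatorname{Re}z>0$, and $|\psi|\le Ce^{4\omega^2}$ on the disc $|z-2|\le7/4$. By Cauchy's estimates, on the disc $|z-2|\le13/8$ the Taylor remainder of degree $k$ is at most
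$$Ce^{4\omega^2}\sum_{j>k}(13/14)^j .$$
This is at most $\tau/2$ for some $k=O(\omega^2)=O(L)$. The coefficients have magnitude $2^{O(L)}$. Rounding each to within $\tau2^{-k-2}$ adds at most $\tau/2$ to the error. Hence $|P-\psi|\le\tau$ on the smaller disc.

Let $z_0\in I$. Since $\omega\ge8$, the disc of radius $1/\omega$ around $z_0$ lies in the disc $|z-2|\le13/8$. On it, (7) gives $|\psi|\le C$.

If $z_0\le3/4$, then $z$ and $z/2$ have real part at most $7/8$ on this disc. If $z_0\ge5/2$, both have real part at least $9/8$. In these two cases, (6) and (7) give $|\psi|\le C\tau$. The same bounds hold for $P$. Cauchy's estimates on the disc of radius $1/\omega$ now prove (a). ∎

**Proof of Lemma 1: the sum over levels.** The case $x=0$ is trivial. Let $x\ge1$, and let $\lambda^*>F^{1/p}$ be the largest level. The sum for $\psi$ telescopes:
$$\sum_{\lambda\in\Lambda}\lambda^p\psi(x/\lambda)=x^p\Big(\chi(2x)-\chi\Big(\frac x{2\lambda^*}\Big)\Big).$$
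By (6), this lies in $(1\pm2\tau)x^p$.

On $I$ we have $|\bar P-\psi|\le\tau$. For positive $z\notin I$, (6) gives $|\psi(z)|\le\tau z^p$. So replacing $\psi$ by $\bar P$ changes each of the $O(L)$ terms by at most $\tau(\lambda^p+x^p)\le C\tau F$. This proves (b). ∎

**Proof of Corollary 10.** We use the interpolation method of Harvey, Nelson and Onak [11]. Consider a window of length $W$ with frequencies $f_i$. Its entropy is $\mathcal H=-\sum_i(f_i/W)\ln(f_i/W)$, where the sum runs over the items present. Let $\ell=\ln(3m)$ and
$$\varphi(z)=\sum_i(f_i/W)^{1+z/\ell}=W^{-1-z/\ell}\,F_{1+z/\ell} .$$
Then $\varphi'(0)=-\mathcal H/\ell$. On $[0,1]$, the function $\varphi$ and all its derivatives are bounded by $1$ in absolute value.

Let $\epsilon'=\epsilon/(CL)^4$ and $d=\lceil\log_2(1/\epsilon')\rceil$. The Taylor polynomial $q$ of $\varphi$ at $0$ of degree $d$ is within $1/(d+1)!\le\epsilon'$ of $\varphi$ on $[0,1]$, and $q'(0)=\varphi'(0)$.

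For each of the $d+1$ Chebyshev nodes $z$ of $[0,1]$, run the algorithm of Theorem 9 with exponent $1+z/\ell\in[1,2]$ and accuracy $\epsilon'$. The constants in the theorem are uniform over this range. Each run is robust against the adversary formed by the true adversary and the other runs. We thus obtain $q$ at every node to within $2\epsilon'$.

Let $\hat q$ be the polynomial that interpolates these values. The Lebesgue constant of the Chebyshev nodes is $O(\log d)$ [14], so $|\hat q-q|=O(\epsilon'\log d)$ on $[0,1]$. Markov's inequality for polynomials [14] states that a polynomial of degree $d$ bounded by $1$ on $[0,1]$ has derivative bounded by $2d^2$ there. Hence $-\ell\,\hat q'(0)$ estimates $\mathcal H$ with error $O(\ell d^2\epsilon'\log d)$, which is at most $\epsilon$ when $C$ is large. ∎
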